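\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}

\newcommand{\bbox}{\vrule height7pt width4pt depth1pt}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}[2]{\{#1\,|\,#2\}}
\newcommand{\mix}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\heading}[1]{\bigskip\noindent{\Large\bf #1}\medskip}

\begin{document}
\title{The $E_8$ and Leech lattices maximize the average nearest neighbor
distance, with an application to a discrete approximation of entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sphere packing theorems in dimensions $8$ and $24$ say that, for a given
density of points, the $E_8$ and Leech lattices maximize the \emph{smallest}
distance from a point to its nearest neighbor. We prove that they also
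maximize the \emph{average} of these distances, with no assumption on how the
distances vary. As a consequence, the discrete approximation of entropy found
by Pinchasi and Wolansky in the plane extends to these two dimensions, with
the constant given by the densest packing.
\end{abstract}

\section{Introduction}

For a discrete set $X\subset\R^d$ and $x\in X$, let $\rho(x)$ denote the
distance from $x$ to the nearest other point of $X$. The open balls of radii
$\rho(x)/2$ around the points of $X$ form a packing, in general of non-equal
balls. The set $X$ is \emph{periodic} if it is a finite union of translates of
a lattice. Sums and averages over a periodic set are taken over one period.

The sphere packing problem asks how large $\min\rho$ can be when $X$ has one
point per unit volume. Viazovska \cite{V} solved it for $d=8$, and Cohn, Kumar,
Miller, Radchenko and Viazovska \cite{CKMRV} for $d=24$, by finding optimal
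functions for the bound of Cohn and Elkies \cite{CE}. The answer is $\sqrt m$,
where
$$
m=2\quad(d=8),\qquad m=4\quad(d=24).
$$
Among periodic sets it is attained only by $\Lambda_8=E_8$ and by the Leech
lattice $\Lambda_{24}$.

In the plane more is known. The discs of radii $\rho(x)/2$ never have larger
density than the hexagonal packing. This was proved by L.~Fejes T\'oth
\cite{FT} for radii bounded above and below, in the language of Minkowski
arrangements, and by Pinchasi and Wolansky \cite{PW}, who used it to
approximate entropy. In particular the hexagonal lattice maximizes the average
of $\rho$, a statistic known as the Clark--Evans index \cite{ClEv}. These
proofs rely on planar decompositions. We obtain the statement about averages in
dimensions $8$ and $24$.

\begin{theorem}\label{theorem:main}
Let $d\in\{8,24\}$ and let $X\subset\R^d$ be a periodic set with one point per
unit volume. Then the average of $\rho$ over $X$ is at most $\sqrt m$. Equality
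holds if and only if $X$ is isometric to $\Lambda_d$.
\end{theorem}

Periodicity is only a convenience. Given $N$ points in a cube of side $l$ and
$h>0$, repeat them with period $l+h$ in every coordinate direction.
Theorem~\ref{theorem:main} gives
\begin{equation}\label{eq:cube}
\frac1N\sum_x\min(\rho(x),h)\le\sqrt m\,(l+h)N^{-1/d}.
\end{equation}
The number of points with $\rho>h$ is bounded independently of $N$. Hence the
largest average nearest neighbor distance of $N$ points in the unit cube is
$(\sqrt m+o(1))N^{-1/d}$. By Jensen's inequality the minimum of
$\sum\rho(x)^{-s}$ is $(m^{-s/2}+o(1))N^{1+s/d}$. Thus the constants
$C^1_{s,d}$ of the nearest neighbor Riesz energies, whose existence was proved
by Hardin, Saff and Vlasiuk \cite{HSV}, are
$$
C^1_{s,8}=2^{-s/2},\qquad C^1_{s,24}=2^{-s}\qquad\text{for every }s>0.
$$

Notice that $\sum\rho(x)$ is not a sum over pairs of points, so it is not
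covered by the universal optimality of $\Lambda_d$ \cite{UO}. Our proof uses
the matrix-valued form of the Cohn--Elkies bound, due to de Laat, Oliveira and
Vallentin \cite{LOV}. The main step is the construction of a sharp kernel for a
continuum of radii from the functions of \cite{V,CKMRV}. We do not prove the
full analogue of the planar density theorem, which would bound the average of
$\rho^d$.

\section{Entropy approximation}

This section uses only (\ref{eq:cube}), and Section~\ref{sec3} does not depend
on it. Let $\Omega\subset\R^d$ be a convex body. The entropy of a probability
measure $\mu=\theta\,dx$ is $E(\mu)=\int\theta\ln\theta$, and $E(\mu)=+\infty$
if $\mu$ has no density. For a set $X\subset\Omega$ of $N\ge2$ points put
$\delta_X=N^{-1}\sum_{x\in X}\delta_x$ and
$$
{\cal E}(X)=-\frac dN\sum_{x\in X}\ln\rho(x)-\ln N+\frac d2\ln m .
$$
For $d=2$ and $m=2/\sqrt3$ this is the functional of \cite{PW}.

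\begin{theorem}\label{th2}
For $d\in\{8,24\}$, ${\cal E}$ is a $\Gamma$-approximation of the entropy. That
is, with $X_N$ denoting sets of $N$ points in $\Omega$:
\begin{description}
\item{i)} if $\delta_{X_N}\rightharpoonup\mu$, then
$\liminf{\cal E}(X_N)\ge E(\mu)$;
\item{ii)} if $E(\mu)<\infty$, there are $X_N$ with
$\delta_{X_N}\rightharpoonup\mu$ and ${\cal E}(X_N)\to E(\mu)$.
\end{description}
\end{theorem}

\noindent {\bf Proof.}
(i) Take a grid of cubes $Q$ of side $l$ whose faces are $\mu$-null, and let
$N_Q$ be the number of points in $Q$. Replacing $\rho$ by $\min(\rho,h)$
changes ${\cal E}(X_N)$ by $o(1)$. By (\ref{eq:cube}) in each cube and the
concavity of $\ln$,
$$
{\cal E}(X_N)\ge\sum_Q\frac{N_Q}N\ln\frac{N_Q}{N(l+h)^d}-o(1).
$$
Let $N\to\infty$ and then $h\to0$. The right hand side tends to the entropy of
the measure obtained by averaging $\mu$ over each cube. These measures tend
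weakly to $\mu$ as $l\to0$, and $E$ is weakly lower semicontinuous.

(ii) Suppose first that $\mu$ has constant density $\theta_Q>0$ on each of
finitely many disjoint closed cubes $Q\subset\Omega$, and no other mass. Put in
$Q$ a set of $(\mu(Q)+o(1))N$ points of a suitably scaled copy of $\Lambda_d$,
so that $\rho\ge(1-o(1))\sqrt m(N\theta_Q)^{-1/d}$ there. Then
$\delta_{X_N}\rightharpoonup\mu$ and $\limsup{\cal E}(X_N)\le E(\mu)$. Every
measure of finite entropy is a weak limit of such measures, with convergence of
the entropies: truncate its density and approximate boundedly almost
everywhere. A diagonal argument and (i) finish the proof.
\bbox

\section{Proof of Theorem \ref{theorem:main}.}\label{sec3}

We treat both dimensions together. Put $k=d/2$, and let $\dd ab$ stand for $a$
when $d=8$ and for $b$ when $d=24$. Radial functions are written as functions
of $v=|x|^2$, and their Fourier transforms as functions of $u=|\xi|^2$. For
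$\re z>0$ the Gaussian $G_z(v)=z^{-k}e^{-\pi v/z}$ has Fourier transform
$e^{-\pi zu}$.

\heading{Reducing to comparable radii}

A \emph{configuration} is a periodic set together with periodic \emph{radii}
$r_x>0$ such that $|x-x'|\ge\sqrt m\max(r_x,r_{x'})$ for $x\ne x'$. Put
$$
r_-=1-\tfrac1d,\qquad r_+=\dd{1.35}{1.148},\qquad
\ell(r)=1+d(r-1),\qquad L(r)=r^d\Big(\frac{2r}{1+r^2}\Big)^4 .
$$
With $\tau=\tanh\ln r$ we have
$r^2L''/L=(d-4\tau)(d-4\tau-1)-4(1-\tau^2)>0$. Since $\ell$ is the tangent to
$L$ at $1$, we get $L(r)>\ell(r)$ for $r\ne1$.

\begin{proposition}\label{prop}
If all radii of a configuration lie in $[r_-,r_+]$, then $\sum L(r_x)$ is at
most the volume of a period.
\end{proposition}

Let us deduce Theorem~\ref{theorem:main}. Give $X$ the radii
$r_x=\rho(x)/\sqrt m$. Define the \emph{value} of a point to be $L(r_x)$ if
$r_x\in[r_-,r_+]$, and $\ell(r_x)$ otherwise. We alternate two operations.

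First, lower every radius in $(r_+,2.025)$ to $r_+$. This increases the value,
because $L(r_+)>\dd{9.23}{26.4}$ and $\ell(2.025)=\dd{9.2}{25.6}$.

Second, fix a regular simplex with unit edges, centered at $0$, with vertices
$s_0,\dots,s_d$. Replace every $x$ with $r_x\ge2.025$ by the $d+1$ points
$x+\frac12\sqrt m\,r_xs_i$, each of radius $r_x/2$. This increases the value,
because $(d+1)\ell(r/2)>\ell(r)$ for $r>2$. The result is a configuration. For
new points with different parents this follows from
$|as_i-bs_j|\le\max(a,b)$, valid for $a,b>0$. For a new point and an old one it
follows from $r_x(1-|s_i|/2)\ge\max(r_x/2,r_+)$, where $|s_i|^2=d/(2d+2)$.

After finitely many steps all radii are at most $r_+$. Finally delete the
points with $r_x<r_-$, whose value is negative. If $X$ has $N$ points in a
period of volume $N$, then Proposition~\ref{prop} gives
$\sum_{x\in X}\ell(r_x)\le N$. In other words, the average of $r_x$ is at most
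$1$. The inequality is strict unless all $r_x=1$. In that case $X$ is an
optimal periodic packing, hence isometric to $\Lambda_d$ by \cite{V,CKMRV}.

It remains to prove Proposition~\ref{prop}.

\heading{The magic functions}

We recall what we need from \cite[Sections 4, 5]{V} and
\cite[Sections 2--4]{CKMRV}. Let $E_4,\Delta,\theta_{ij}$ be the usual modular
forms and theta functions in the variable $q$, and put
$H=\frac12(\theta_{00}^4+\theta_{01}^4)$, $Y=\frac12\theta_{10}^4$ and
$X_r=\sum_{n\ge1}n\sigma_{r-3}(n)q^n$. Define $a_n,b_j,g_j,g_j'$ by
$$
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c}
&d=8&d=24\\ \hline
\sum_{n\text{ odd}}a_nq^{n/2}&\dfrac{Y^3(5H^2+3Y^2)}{15\pi\Delta}&
\dfrac{2Y^5(7H^2+Y^2)}{4095\pi\Delta^2}\\
\sum a_{2j}q^j&240\pi X_6^2/\Delta&
\dfrac{35\pi(X_6X_{10}-X_8^2)}{39\Delta^2}\\
\sum b_jq^j&4X_{10}/\Delta&
\dfrac{2E_4^2X_6+5q\,d\Delta/dq}{273\Delta^2}\\
\sum g_jq^j&\dfrac{H^5+15HY^4}{60\pi\Delta}&
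\dfrac{H^7-7H^5Y^2+35H^3Y^4+35HY^6}{32760\pi\Delta^2}\\
\sum g'_jq^j&\dfrac{E_4^2}{60\pi\Delta}&
\dfrac{E_4^3+1800\Delta}{32760\pi\Delta^2}
\end{array}
$$
These are the forms of \cite{V,CKMRV}, rescaled and rewritten by the identities
of Jacobi and Ramanujan. For $\re z>0$ put
$$
\Psi(z)=\sum_{n\ge1}a_ne^{-\pi nz},\qquad A(z)=z^{k-2}\Psi(1/z),\qquad
B(z)=z^{k-2}\sum_{n\ge1}(-1)^{n+1}a_ne^{-\pi n/z}.
$$
It is proved there that $A,B>0$ on $(0,\infty)$ (our $A$ has the opposite sign
to theirs), and that there is a real analytic radial Schwartz function $f$ with
$f(0)=\hat f(0)=1$ such that, for $u,v>m$,
\begin{equation}\label{eq:magic}
f(v)=-\sin^2\frac{\pi v}2\int_0^\infty A(w)e^{-\pi vw}dw,\qquad
\hat f(u)=\sin^2\frac{\pi u}2\int_0^\infty B(t)e^{-\pi ut}dt .
\end{equation}
Put $e_j=g_j-g_j'$, $p_j(z)=-a_{2j}z^2+b_jz+e_j$, $y=e^{-\pi z}$ and
$C=\dd{\frac1{30\pi}}{\frac1{16380\pi}}$. The transformation laws give
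$B=B_0+B_1$, where $B_0=\dd{0}{\frac1{39}(z-\frac{10}{3\pi})e^{2\pi z}}$, and
\begin{align}
B_1(z)&=4z-\dd{\tfrac6\pi}{\tfrac{205}{39\pi}}
-\frac12\sum_{n\text{ odd}}a_ny^n+\sum_{j\ge1}p_jy^{2j},\label{eq:B}\\
Ce^{\pi mz}-A(z)&=\dd0{\tfrac1{39}(z-\beta')e^{2\pi z}}+4z-\beta
+\frac12\sum_{n\text{ odd}}a_ny^n+\sum_{j\ge1}(p_j-2g_j)y^{2j},\label{eq:A}
\end{align}
with $\beta=\dd{3.437\ldots}{3.345\ldots}$ and $\beta'=0.8852\ldots$.

The series $H,Y,X_r,E_4,1/\Delta$ have nonnegative coefficients. So does
$X_6X_{10}-X_8^2$, by $a^3b^7+a^7b^3\ge2a^5b^5$ applied to divisors. Take
absolute values of the terms in $-7H^5Y^2$ and in
$(q\,d\Delta/dq)/\Delta^2=-q\,d(1/\Delta)/dq$, and evaluate at $q=e^{-\pi}$.
The five series are then at most $800$, $800$, $800$, $500$, $200$. Hence
\begin{equation}\label{eq:tail}
0\le a_n\le10^3e^{\pi n/2},\qquad |b_j|,|g_j|,|e_j|\le10^3e^{\pi j}.
\end{equation}
In all estimates below, the terms $y^n$ with $n\ge12$ are bounded by
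(\ref{eq:tail}). For the others we use the following rounded values, together
with $a_{11}=\dd{1.0280}{4.2441}\cdot10^9$.
$$
\begin{array}{cc|ccccc}
d&j&a_{2j-1}&a_{2j}&b_j&g_j&e_j\\ \hline
8&1&54.325&753.98&1128&374.14&-17.19\\
&2&6649.4&45239&52320&22630&8332.1\\
&3&2.5639\cdot10^5&1.2667\cdot10^6&1.2415\cdot10^6&6.3331\cdot10^5&3.4282\cdot10^5\\
&4&5.6186\cdot10^6&2.2831\cdot10^7&1.9815\cdot10^7&1.1415\cdot10^7&7.2846\cdot10^6\\
&5&8.6217\cdot10^7&3.0587\cdot10^8&2.4107\cdot10^8&1.5294\cdot10^8&1.0711\cdot10^8\\ \hline
24&1&35.659&405.99&695.69&229.49&-33.30\\
&2&4462.5&34915&45508&17890&3780.6\\
&3&2.4808\cdot10^5&1.5225\cdot10^6&1.7256\cdot10^6&7.6620\cdot10^5&2.9351\cdot10^5\\
&4&8.6073\cdot10^6&4.4526\cdot10^7&4.5696\cdot10^7&2.2308\cdot10^7&1.0907\cdot10^7\\
&5&2.1584\cdot10^8&9.8228\cdot10^8&9.3126\cdot10^8&4.9149\cdot10^8&2.7614\cdot10^8
\end{array}
$$
Fix $t_0=5/6$ and $w_0=6/5$. We have $\Psi(1)\le\dd{4.5}{2.84}$ and
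$\Psi(t_0)\le\dd{12.65}{8.38}$.

\begin{claim}\label{claim:A}
$A(w)\le Ce^{\pi mw}$ for all $w>0$. For $w\ge w_0$,
$$
Ce^{\pi mw}-A(w)\le4w-2.6+\dd0{\tfrac1{39}(w-0.885)e^{2\pi w}}.
$$
\end{claim}

\noindent {\bf Proof.}
For $w\ge1$, bounding each term by its value at $1$ gives
$\sum|p_j-2g_j|y^{2j-1}\le\dd{20}{11}<a_1/2$. Hence (\ref{eq:A}) is positive.
For $w\le1$ use $A(w)\le A(1)w^{k-2}e^{\pi-\pi/w}$, together with
$A(1)\le0.8Ce^{\pi m}$ and $w^{k-2}e^{\pi-\pi/w+\pi m(1-w)}\le1.08$. For
$w\ge w_0$ the two sums in (\ref{eq:A}) add up to at most $\dd{0.81}{0.56}$.
\bbox

\bigskip

Define $\omega=B$ for $d=8$, and
$\omega=(1-\frac1{2\pi}\frac d{dz})^2B=(1-\frac1{2\pi}\frac d{dz})^2B_1$ for
$d=24$.

\begin{lemma}\label{lemma:omega}
$\omega(t)\ge0$ for all $t>0$.
\end{lemma}

\noindent {\bf Proof.}
We may assume $d=24$. Let first $s=1/t\ge1$. Then
$4\pi^2\omega=t^{10}\sum(-1)^{n+1}\tau_n$, where
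$\tau_n=a_nQ_ne^{-\pi ns}$ and
$$
Q_n=\pi^2s^4(n^2+q_1n+q_0),\qquad q_1=\frac{2(9s-2\pi)}{\pi s^2}>0,\qquad
q_0=\frac{(10s-2\pi)^2-10s^2}{\pi^2s^4}>0 .
$$
Since $Q_n/n^2$ decreases, $\tau_{n+1}\le0.4\tau_n$ for $n=5,7,9$, and the even
terms with $n\ge12$ add up to at most $0.01\tau_5$. It is therefore enough to
show that $\tau_1-\tau_2+\tau_3-\tau_4\ge0$. If $s\ge1.25$, then
$\tau_2\le\tau_1$ and $\tau_4\le\tau_3$. If $s\le1.25$, then
$1.72\le q_1\le2.1$ and $q_0\le1$, so $Q_2/Q_1\le2.74$, $Q_2/Q_3\le0.6$ and
$Q_4/Q_3\le1.62$. This gives $\tau_4\le0.55\tau_3$ and
$$
\tau_2^2\le1.71\tau_1\tau_3\le4\tau_1(\tau_3-\tau_4)
\le(\tau_1+\tau_3-\tau_4)^2 .
$$

Let now $t\ge1$. By (\ref{eq:B}),
$$
\omega\ge4t-2.947-\frac12\sum_{n\text{ odd}}(1+\tfrac n2)^2a_ny^n
+\sum_{j\ge1}\tilde p_jy^{2j},\qquad
\tilde p_j=(j+1)^2p_j-\frac{j+1}\pi p_j'+\frac{p_j''}{4\pi^2}.
$$
On $[1,1.2]$ we have $\tilde p_1\ge1024$, $\tilde p_2\ge10^5$ and
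$\tilde p_3,\tilde p_4,\tilde p_5\ge0$. The remaining terms of order at least
$5$ are at least $-1.8\cdot10^6y^5\ge-10^5y^4$ in total. Thus
$$
\omega\ge1.053+y(-40.12+1024y-13946y^2)\ge1.053-24y>0 .
$$
For $t\ge1.2$ the odd terms contribute at least $-1.11$ and the terms $j\ge2$
at least $-0.14$. The term $j=1$ is positive up to $t=1.8$ and at least $-0.07$
afterwards. Since $4t-2.947>1.85$, we are done.
\bbox

\heading{A kernel for two radii}

Put $P(u)=\dd1{1-u/2}$, $S(u)=\sin(\pi u/2)/P(u)$ and
$M(u)=\int_0^\infty\omega(t)e^{-\pi ut}dt$. Integration by parts in
(\ref{eq:magic}) and analytic continuation give $\hat f=S^2M$ for all $u>0$.
By (\ref{eq:B}), $u^2M(u)$ is smooth at $0$, with value $4/\pi^2$. For
$0\le c<1$ we may therefore define a Schwartz function $K_c$ by
$$
\hat K_c(u)=S((1+c)u)\,S((1-c)u)\,M(u).
$$
Thus $K_0=f$ and $\hat K_c(0)=1-c^2$. The double zeros of $f$ leave no room for
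a perturbation, so we cannot expect $K_c$ to inherit the sign of $f$. A short
heat flow restores the sign. It also moves the first zero outwards, but no
further than the maximum in the definition of a configuration allows.

\begin{lemma}\label{lemma:sign}
Let $\bar c=\dd{0.41}{0.18}$ and $\kappa=\dd{0.28}{0.3}$. If $0<c\le\bar c$,
then $G_{\kappa c}*K_c\le0$ for $v\ge m(1+c)$.
\end{lemma}

\noindent {\bf Proof of Proposition \ref{prop}, assuming Lemma
\ref{lemma:sign}.}
For $\alpha,\beta\in[r_-^2,r_+^2]$ define $K_{\alpha\beta}$ by
$$
\hat K_{\alpha\beta}(u)=S(\alpha u)S(\beta u)\,
M\Big(\frac{\alpha+\beta}2u\Big)\,e^{-\pi\kappa|\alpha-\beta|u/2}.
$$
For each $u>0$ this is a positive semidefinite kernel in $(\alpha,\beta)$.
Indeed, it is a product of three such kernels, the one involving $M$ being
positive semidefinite by Lemma~\ref{lemma:omega}. The same then holds for the
limit $\hat K_{\alpha\beta}(0)=4\alpha\beta/(\alpha+\beta)^2$.

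Put $b=(\alpha+\beta)/2$ and $c=|\alpha-\beta|/(\alpha+\beta)$. Our choice of
$r_\pm$ gives $c\le\bar c$, and
$K_{\alpha\beta}(v)=b^{-k}(G_{\kappa c}*K_c)(v/b)$. By Lemma~\ref{lemma:sign},
or by (\ref{eq:magic}) if $c=0$, we have $K_{\alpha\beta}(v)\le0$ for
$v\ge mb(1+c)=m\max(\alpha,\beta)$. Also $K_{\alpha\alpha}(0)=\alpha^{-k}$.

Let $\Gamma$ be the lattice of periods, $|\Gamma|$ its covolume, and $x_i$ the
points of one period. Put $\alpha_i=r_{x_i}^2$,
$\chi_i=\hat K_{\alpha_i1}(0)$ and $\lambda_i=\alpha_i^k\chi_i$. Then
$$
\Sigma:=\sum L(r_{x_i})=\sum\lambda_i\chi_i=\sum\lambda_i^2\alpha_i^{-k}.
$$
We use in turn the sign of $K_{\alpha\beta}$, Poisson summation with the
nonzero frequencies dropped, and the Cauchy--Schwarz inequality with
$\hat K_{11}(0)=1$:
$$
\Sigma\ \ge\ \sum_{i,j}\sum_{\gamma\in\Gamma}\lambda_i\lambda_j
K_{\alpha_i\alpha_j}(|x_i-x_j+\gamma|^2)
\ \ge\ \frac1{|\Gamma|}\sum_{i,j}\lambda_i\lambda_j\hat K_{\alpha_i\alpha_j}(0)
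\ \ge\ \frac{\Sigma^2}{|\Gamma|}.
$$
Hence $\Sigma\le|\Gamma|$.
\bbox

\heading{Comparing the kernel with the magic function}

From now on $0<c\le\bar c$. We write $\mix\varphi=\int_0^\infty\varphi(t)G_t\,dt$
and call $\varphi$ the \emph{weight} of this function. Put
$$
v_1=\dd1{2.5},\qquad\Phi=\int_{t_0}^\infty\Psi(t)G_t\,dt,\qquad
T(v)=\frac{\pi C}4e^{-\pi w_0(v-m)},\qquad F=f+\sin^2\frac{\pi v}2\,\Phi .
$$
Write $\delta=v-m$ and $\varsigma=\sin^2(\pi\delta/2)/(\pi\delta/2)^2$.
Substituting $w=1/t$ in (\ref{eq:magic}) shows that
$F=-\sin^2\frac{\pi v}2\int_{w_0}^\infty A(w)e^{-\pi vw}dw\le0$ for $v>m$. By
Claim~\ref{claim:A} and analytic continuation, for all $v\ge v_1$,
\begin{equation}\label{eq:F}
F=T\varsigma\,(-\delta+\theta\delta^2),\qquad
0\le Ce^{\pi mw_0}\theta(v)\le\frac{2.2}v+\frac4{\pi v^2}
+\dd0{48.25}\Big(\frac{0.315}{v-2}+\frac1{\pi(v-2)^2}\Big).
\end{equation}
Here $Ce^{\pi mw_0}=\dd{19.96\ldots}{68.79\ldots}$. Thus $\theta\le0.176$,
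except for $d=24$ and $v<4$, where $\theta\le0.176/(1+\delta/2)^2$. Inserting
these bounds in (\ref{eq:F}) gives
\begin{equation}\label{eq:F2}
F/T\le-\delta+0.18\delta^2\quad(v_1\le v\le m),\qquad
F/T\le-\delta+0.7\delta^2\quad(v\ge m).
\end{equation}
For $d=24$, (\ref{eq:F}) also gives $|F|\le0.6T$ for $v\ge2.5$, and
$|F|\le0.137T$ for $v\ge5.5$.

Let $P$ and $P_\pm$ denote the operators with Fourier multipliers $P(u)$ and
$P((1\pm c)u)$. They are the identity for $d=8$, and differential operators for
$d=24$. Put
$$
D(t)=\re B_1(t-ic)-B_1(t).
$$

\begin{claim}\label{claim:R}
For $v\ge v_1$ we have $P_+P_-K_c=P^2(f+R)$, where
$$
R=\tfrac12\mix D+R^*,\qquad |R^*|\le\tfrac12c^{k-2}\mix{\Psi(t/c^2)}.
$$
\end{claim}

\noindent {\bf Proof.}
Since $\sin\frac{\pi(1+c)u}2\sin\frac{\pi(1-c)u}2
=\sin^2\frac{\pi u}2-\frac12(1-\cos\pi cu)$,
$$
P_+P_-K_c=P^2f-\tfrac12\mix\omega
+\tfrac12\re\int_{ic}^{ic+\infty}\omega(z-ic)G_z\,dz .
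$$
We shift the contour, as in \cite{V}. The new path follows the arc
$1/z=w-i/c$, $0<w<\infty$, from $ic$ to $0$, and then the positive real axis.
The integrand vanishes to infinite order at $ic$ and is $O(|z|^{1-k})$ at
infinity. Near $0$, between the arc and the axis, we have
$1/\re\frac1{z-ic}=c^2w+o(1)$, where $w=\re(1/z)$. By Claim~\ref{claim:A},
$B(z-ic)$ and its derivatives are $O(e^{(\pi mc^2+\epsilon)w})$ there, while
$G_z=O(w^ke^{-\pi vw})$. Since $v_1>m\bar c^2$, the shift is justified.

For $d=24$ we have $PG_z=(1+\frac1{2\pi}\partial_z)G_z$. Integrating by parts,
with no boundary terms, we take $P^2$ outside the integrals and replace
$\omega$ by $B_1$ on the axis and by $B$ on the arc. Let $R^*$ be the
contribution of the arc. There $z-ic=-icwz$ and $\re\frac1{z-ic}=1/(c^2w)$, so
$$
|B(z-ic)G_z\,dz|\le(cw)^{k-2}\Psi\big(1/(c^2w)\big)e^{-\pi vw}dw .
$$
Substitute $w=1/t$.
\bbox

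\begin{claim}\label{claim:wide}
For $t\ge t_0$ we have $D\le\dd{1.06}{1.12}\,c\Psi$. If $d=24$, then also
$D\ge-3c\Psi$.
\end{claim}

\noindent {\bf Proof.}
By (\ref{eq:B}), with $y=e^{-\pi t}$,
$$
D=\sum_{n\text{ odd}}a_ny^n\sin^2\frac{\pi nc}2
+\sum_{j\ge1}\big(-2p_j\sin^2\pi jc+\epsilon_j\big)y^{2j},
$$
where $\epsilon_j=a_{2j}c^2\cos2\pi jc+cp_j'\sin2\pi jc$. We use
$|\epsilon_j|\le c(\bar ca_{2j}+|p_j'|)$ and $\sin^2(\pi nc/2)\le s_nc$, where
$s_1=\dd{0.88}{0.433}$, $s_2=\dd{2.277}{1.596}$ and $s_n=1.1383n$ otherwise.
Moreover $\epsilon_1\le\dd0{0.23}a_2c$. For $d=8$ this follows from
$p_1'\le-a_2/2\pi$, and for $d=24$ from $p_1'\le20$.

Let $t_0\le t\le1.1$, where $p_1,\dots,p_5\ge0$. As
$\sin^2(3\pi c/2)\le\frac94\sin^2\pi c$, the term $n=3$ and the term
$-2p_1y^2\sin^2\pi c$ together are at most
$cs_2(\frac94a_3-2p_1/y)_+y^3$. At $t_0$ the resulting bounds for the
contributions to $D/c$ are:
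$$
\begin{array}{c|c|c|c}
\text{these two terms}&n=5,7,9,11&j=2,\dots,5&\text{orders}\ge12\\ \hline
\dd{3.56}{1.73}&\dd{3.57}{3.82}&\dd{1.42}{0.74}&0.32
\end{array}
$$
After division by $y^3$ each of the bounds is largest at $t_0$, except that the
one for $j=2$, $d=24$ may grow by less than $2\%$. Hence
$$
D/c\le s_1a_1y+\dd0{0.23}a_2y^2+\dd{3.45}{3.85}a_3y^3 .
$$

For $t\ge1.1$ we have $2s_2(-p_1)_+y\le0.14a_1$, and the terms of order at
least $4$ contribute at most $0.7a_3y^3$ to $D/c$. Hence
$$
D/c\le(s_1+0.14)a_1y+\dd0{0.23}a_2y^2+4.2a_3y^3 .
$$
On its range of $y$, each of the two cubics is at most
$\dd{1.06}{1.12}\sum_{n\le4}a_ny^n$.

Finally let $d=24$. Dropping the odd terms, and bounding the terms $j\ge2$ at
$t_0$ as above,
$$
-D/c\le\sum_j\big(2s_{2j}(p_j)_++\bar ca_{2j}+|p_j'|\big)y^{2j}
\le a_1y+3a_2y^2+4.5a_3y^3\le3\Psi .\quad\bbox
$$

\bigskip

Split each of the two integrals in $R$ at $t=t_0$. The part $t\ge t_0$ of $R^*$
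is at most $10^{-5}c\Phi$ in absolute value, because
$\Psi(t/c^2)\le e^{-\pi t(c^{-2}-1)}\Psi(t)$. Let $R_0$ be the sum of the two
parts with $t\le t_0$. For $d=24$ put
$$
J(v)=\frac1{T(v)}\int_0^{t_0}\big(1+\pi(t_0-t)\big)G_t(v)\,dt .
$$
The substitution $w=1/t$ shows that $J$ is a polynomial in $1/v$ with positive
coefficients and no constant term, and that
$$
J(2.5)\le0.126,\qquad J(4)\le0.029,\qquad J(5.5)\le0.0143 .
$$
For $\lambda>0$ let $h_\lambda(v)=0.5/v$ if $d=8$, and
$h_\lambda(v)=1.22/(\pi v-2.82)+\lambda J(v)$ if $d=24$.

\begin{claim}\label{claim:narrow}
$|R_0|\le cTh_{2.92}$ for $v\ge v_1$.
\end{claim}

\noindent {\bf Proof.}
By Claim~\ref{claim:A}, $\Psi(s)\le Cs^{k-2}e^{\pi m/s}$. As $a_n\ge0$, we have
$|\Psi'(s)|\le\Psi(s-h)/(eh)$ for $0<h<s$, and $h=s^2/(\pi m+s)$ gives
$|\Psi'(s)|\le\pi mCs^{k-4}e^{\pi m/s}$. Let $z=t-i\tau$, $w=1/t$ and
$s=\re(1/z)$. Then $|z|s\le1$, $s\le w$ and $1/s=t+\tau^2w$. Therefore
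$$
|B'(z)|\le(k-2)|z|^{k-3}\Psi(s)+|z|^{k-4}|\Psi'(s)|
\le C\big(\pi m+(k-2)w\big)e^{\pi m(t+\tau^2w)} .
$$
By convexity, the mean of $e^{\pi m\tau^2w}$ over $0\le\tau\le c$ is at most
$\frac13(2+e^{\pi m\bar c^2w})$.

Next, $\Psi(s)\le\dd{1.4}{12}Ce^{\pi m/s}$ for all $s$. For $s\ge1$ this
follows from $\Psi(s)\le\Psi(1)e^{\pi-\pi s}$. Hence
$c^{k-3}\Psi(t/c^2)\le0.6Ce^{\pi m\bar c^2w}$, which is less than $4\%$ of our
bound for the mean of $|B'|$. So the contributions of $B$ and $R^*$ to $|R_0|$
total at most $c\int_{w_0}^\infty W(w)e^{-\pi vw}dw$, where
$$
W(w)=\tfrac{0.52}3\,Cw^{k-2}\big(\pi m+(k-2)w\big)e^{\pi m/w}
\big(2+e^{\pi m\bar c^2w}\big).
$$
We have $W(w_0)e^{-\pi w_0v}\le\dd{1.531}{1.22}T(v)$ and
$$
W'/W\le\frac{(k-1)^2}{4\pi m}+\pi m\bar c^2\le\dd{1.42}{2.82}.
$$
For $d=24$ this gives the term $1.22/(\pi v-2.82)$. For $d=8$, $W$ is
log-convex on $[1.2,2.4]$ and $W(2.4)<W(1.2)$. So $W\le W(w_0)$ on this
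interval, and the integral is at most $1.02\cdot1.531\,T/(\pi v)\le0.5T/v$.

Finally, for $d=24$ we have $|B_0'(t-i\tau)|\le5.84$ when $t\le t_0$ and
$|\tau|\le\bar c$. This gives the term $2.92J$.
\bbox

\begin{lemma}\label{lemma:compare}
Let $\Theta=\dd{1.18}{2.6}$. For $v\ge v_1$,
$$
(1-c^2)K_c\le f+\tfrac12c\,\Theta\,\Phi+cTh_{17}\cdot{\bf 1}_{v\le m+3/2}.
$$
\end{lemma}

\noindent {\bf Proof.}
We first show that
\begin{equation}\label{eq:compare}
(1-c^2)K_c\le f+\tfrac12\dd{1.061}{2.061}\,c\Phi+cTh_\lambda,
\end{equation}
with $\lambda=17$ for $v\ge v_1$, and with $\lambda=9.2$ for $v\ge m+3/2$.

\medskip
\noindent {\bf Case 1.} $d=8$. Here $K_c=f+R$, and (\ref{eq:compare}) with
$K_c$ on the left follows from Claims~\ref{claim:R}--\ref{claim:narrow}. In
this case we read the factor $1-c^2$, here and for the rest of the paper, as
$1$. A positive factor has no effect on Lemma~\ref{lemma:sign}.

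\medskip
\noindent {\bf Case 2.} $d=24$. Put $u_\pm=2/(1\pm c)$, so that
$P_\pm=1+\nabla^2/(4\pi^2u_\pm)$ and $u_++u_-=u_+u_-\le4.134$. Nonzero radial
solutions of $P_\pm\psi=0$ are Bessel functions and do not decrease rapidly.
For a rapidly decreasing radial $g$ on $v\ge v_1$, let $V_\pm g$ be the unique
rapidly decreasing solution of $P_\pm\psi=g$. We need three properties.
\begin{description}
\item{a)} $V_\pm\mix\varphi$ has the weight
$\pi u_\pm\int_t^\infty e^{-\pi u_\pm(s-t)}\varphi(s)\,ds$.
\item{b)} $V_\pm(e^{-\pi iv}\mix\varphi)=e^{-\pi iv}\mix{\varphi_1}$, where
$|\varphi_1(t)|\le\pi u_\pm\int_t^\infty|\varphi(s)|\,ds/(1+s^2)$.
\item{c)} If $|g|\le\mix\varphi$ on $[v',\infty)$ for a positive measure
$\varphi$, then $|V_\pm g|\le\mix{\pi u_\pm\int_t^\infty\varphi}$ there.
\end{description}
The first two follow from
$V_\pm G_z=\pi u_\pm\int_0^ze^{-\pi u_\pm(z-\zeta)}G_\zeta\,d\zeta$. For (b)
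take $1/z=w+i$ and integrate along $1/\zeta=w'+i$, $w'\ge w$. The coefficient
of $e^{-\pi v(w'+i)}dw'$ in $V_\pm e^{-\pi v(w+i)}$ has modulus
$$
\pi u_\pm\frac{|w'+i|^{10}}{|w+i|^{12}}e^{\pi u_\pm\re(\zeta-z)}
\le\frac{\pi u_\pm}{1+w^2}\Big(\frac{w'}w\Big)^{10},
$$
because $5\ln(1+w^{-2})+\pi u_\pm w/(1+w^2)$ is decreasing. This is (b).

For (c) write $r=|x|$ and $\nu^2=4\pi^2u_\pm$. Then
$V_\pm g(r)=\nu^2\int_r^\infty\gamma_\nu(r,s)g(s)\,ds$, where
$\gamma_\nu(\cdot,s)$ is the homogeneous solution with value $0$ and derivative
$-1$ at $s$. The quantity $r^{2d-2}(\gamma_\nu'^2+\nu^2\gamma_\nu^2)$ increases
with $r$. Hence $|\gamma_\nu'|\le(s/r)^{d-1}$ and $|\gamma_\nu|\le\gamma_0$ for
$r\le s$. The kernel $\gamma_0$ inverts the Laplacian, and
$\nabla^2\int_0^tG_s\,ds=4\pi G_t$. This proves (c).

Claim~\ref{claim:R} and the identity
$(1-c^2)P^2=P_+P_-+c^2(1-P_+-P_-)$ give
$$
(1-c^2)K_c=f+R+c^2{\cal V}(f+R),\qquad{\cal V}=V_+V_--V_+-V_- .
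$$
We apply ${\cal V}$ separately to the terms of
$$
f+R=-\tfrac12\Phi+\tfrac12\cos(\pi v)\,\Phi
+\tfrac12\int_{t_0}^\infty DG_t\,dt+(F+R_0)+(\text{the part }t\ge t_0
\text{ of }R^*).
$$
Let $\Psi^\flat(t)=\Psi(\max(t,t_0))\,(1+\pi(t_0-t)_+)$. By (a), $V_\pm\Phi$
has a weight between $0$ and $\frac2{3\pm c}\Psi(\max(t,t_0))$, and
$V_+V_-\Phi$ has a weight between $0$ and $\frac23\Psi^\flat$. So the image of
the first term is at most $0.67\mix{\Psi^\flat}$. By Claim~\ref{claim:wide},
the image of the third is at most $3.01c\mix{\Psi^\flat}$. For $t\ge t_0$,
$$
\pi\int_t^\infty\frac{\Psi(s)\,ds}{1+s^2}
\le\frac{\Psi(t)}{2(1+t^2)}\Big(1+\frac{a_1}{a_1+a_2y}\Big)\le0.46\,\Psi(t).
$$
So by (b) the image of the second term is at most
$\frac12\cdot4.134\,(0.46+0.46^2)\mix{\Psi^\flat}\le1.39\mix{\Psi^\flat}$.
By (c) the image of the last term is at most $10^{-4}\mix{\Psi^\flat}$. After
multiplication by $c^2$, these four add up to at most
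$$
0.47c\mix{\Psi^\flat}\le0.47c\,\Phi+3.94\,cTJ .
$$

By Claim~\ref{claim:narrow} and our bounds on $|F|$, we have
$|F+R_0|\le0.71T$ for $v\ge2.5$, and $|F+R_0|\le0.16T$ for $v\ge5.5$. Since
$T\le6.061\,G_{t_0}$, property (c) bounds $c^2|{\cal V}(F+R_0)|$ by
$10.1\,cTJ$ and by $2.3\,cTJ$ on these two ranges. Adding the bounds on $R$
itself from Claims~\ref{claim:wide} and \ref{claim:narrow}, we get
(\ref{eq:compare}).

\medskip
In both cases $h_{9.2}$ is decreasing and $\Phi/T$ is increasing. At
$v=m+3/2$ we have $Th_{9.2}\le\dd{4.2\cdot10^{-6}}{1.16\cdot10^{-8}}$, while
the first three terms of $\Psi$ give
$\Phi\ge\dd{7.5\cdot10^{-5}}{4.5\cdot10^{-8}}$. Hence
$Th_{9.2}\le\frac12\dd{0.112}{0.52}\Phi$ for $v\ge m+3/2$, and the lemma
follows from (\ref{eq:compare}).
\bbox

\heading{Concluding the proof}

It remains to prove Lemma~\ref{lemma:sign}. Put $\sigma=\kappa c$ and
$v_*=m(1+c)$. The left hand side of Lemma~\ref{lemma:compare} is
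$\dd1{1-c^2}K_c$. Write it as $Z+U$, where
$$
Z=\Big(\frac{c\,\Theta}2-\sin^2\frac{\pi v}2\Big)\Phi .
$$
We show that each of $G_\sigma*Z$ and $G_\sigma*U$ is nonpositive for
$v\ge v_*$. We will use
\begin{equation}\label{eq:heat}
G_s*e^{-\pi\zeta v}=(1+s\zeta)^{-k}e^{-\pi\zeta v/(1+s\zeta)}\qquad(\re\zeta>0).
\end{equation}

\begin{claim}
$G_\sigma*Z\le0$ for $v\ge v_*$.
\end{claim}

\noindent {\bf Proof.}
We have $2Z=(c\,\Theta-1+\cos\pi v)\Phi$, and $\Phi$ is a positive mixture of
the functions $e^{-\pi wv}$ with $w\le w_0$. Comparing (\ref{eq:heat}) for
$\zeta=w+i$ and for $\zeta=w$, we get for $v\ge v_*$
$$
|G_\sigma*(\Phi\cos\pi v)|\le e^{-\Xi}\,G_\sigma*\Phi,\qquad
\Xi=\frac{\pi v_*\sigma}{(1+\sigma w_0)\big((1+\sigma w_0)^2+\sigma^2\big)} .
$$
Since $3\kappa w_0\ge1$, the ratio $\Xi/c$ decreases with $c$. At $c=\bar c$ we
have $\Xi\ge\dd{0.683}{0.661}$. By concavity,
$1-e^{-\Xi}\ge\dd{1.2}{2.68}c\ge c\,\Theta$.
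\bbox

\begin{claim}\label{claim:U}
$U\le0$ for $v\ge v_*$. Moreover, with $\eta=\dd{0.27}{0.8}$, for all $v\ge0$,
\begin{equation}\label{eq:U}
U\le T\cdot(-\delta+0.7\delta^2+\eta c)+\dd2{3.5}\cdot{\bf 1}_{v<v_1}.
\end{equation}
\end{claim}

\noindent {\bf Proof.}
For $v\ge v_1$, Lemma~\ref{lemma:compare} says that
$U\le F+cTh_{17}{\bf 1}_{\delta\le3/2}$. The function $h_{17}$ is convex and
$vh_{17}(v)$ is nonincreasing. We have $h_{17}(m)\le\eta_0=\dd{0.25}{0.62}$ and
$h_{17}(v_1)\le\dd{0.5}{2.4}$. For $\delta\ge0$, (\ref{eq:U}) now follows from
(\ref{eq:F2}). On $[v_1,m]$ it follows from (\ref{eq:F2}) and
$$
ch_{17}\le c\big(\eta_0+\dd{0.25}{1.2}|\delta|\big)\le\eta c+0.52\delta^2 .
$$
For $v<v_1$ the first term of (\ref{eq:U}) is positive. By
Lemma~\ref{lemma:omega}, $\hat K_c(u)^2\le\hat f((1+c)u)\hat f((1-c)u)$, so
$|K_c|\le(1-c^2)^{-k/2}$. Also $\sin^2(\pi v/2)G_t\le e^{-2}t^{2-k}$. Hence
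$U\le\dd{1.45}{1.18}+\sin^2(\pi v/2)\Phi$, and
$$
\sin^2\frac{\pi v}2\,\Phi\le e^{-2}t_0^{2-k}\int_{t_0}^\infty\Psi
\le\dd{0.45}{1.3},
$$
because $\int_{t_0}^\infty\Psi=\sum a_ne^{-\pi nt_0}/(\pi n)\le\dd{2.33}{1.49}$
and $t^{2-k}$ is decreasing.\footnote{The displayed product is at most $0.46$
for $d=8$, which is all that is needed.} This proves (\ref{eq:U}).

For $mc\le\delta\le1.25$ we have $U/T\le-\delta+0.7\delta^2+\eta_0c$. This is
negative at both endpoints, hence throughout. For $1.25\le\delta\le1.5$ we have
$F/T\le-0.098$ by (\ref{eq:F}), while
$ch_{17}\le\bar c\,\eta_0m/(m+1.25)\le0.086$. For $\delta>1.5$ we have
$U\le F\le0$.
\bbox

\bigskip

The function $G_s*U$ solves a heat equation, is continuous up to $s=0$, and
tends to $0$ at infinity. By the maximum principle in the region $v\ge v_*$,
$0\le s\le\sigma$, and by Claim~\ref{claim:U}, it is enough to show that
$(G_s*U)(v_*)\le0$ for $0<s\le\sigma$.

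Put $e_s=1+sw_0$. Differentiating (\ref{eq:heat}) in $\zeta$ at $w_0$ shows
that the first term of (\ref{eq:U}) contributes
$(G_s*T)(v_*)\cdot(-\mu_1+0.7\mu_1^2+0.7\mu_2+\eta c)$, where
$$
\mu_1=\frac{v_*}{e_s^2}+\frac{ks}{\pi e_s}-m,\qquad
\mu_2=\frac{2sv_*}{\pi e_s^3}+\frac{ks^2}{\pi^2e_s^2}.
$$
The quantity $\mu_1$ decreases with $s$, and at $s=\sigma$ the ratio $\mu_1/c$
decreases with $c$. Evaluating at $s=0$ and at $s=\sigma$, $c=\bar c$, we get
$\dd{0.748}{1.98}c\le\mu_1\le mc$. By concavity,
$$
\mu_1-0.7\mu_1^2\ge\dd{0.587}{1.48}\,c .
$$
The quantity $\mu_2$ increases with $s$, and $e_\sigma^3\ge1+c$. Hence
$$
\mu_2\le\Big(\frac{2m\kappa}\pi+\frac{k\kappa^2\bar c}{\pi^2}\Big)c
\le\dd{0.37}{0.79}\,c .
$$

For the second term of (\ref{eq:U}), enclose the ball $v<v_1$ in a half-space:
$$
(G_s*{\bf 1}_{v<v_1})(v_*)\le\tfrac12e^{-\pi(\sqrt{v_*}-\sqrt{v_1})^2/\sigma}
\le\dd{4.1\cdot10^{-6}}{4.1\cdot10^{-9}}\,c .
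$$
Here we used that the middle expression divided by $c$ increases on
$(0,\bar c]$. On the other hand,
$$
(G_s*T)(v_*)\ge\frac{\pi C}4(1+\kappa\bar cw_0)^{-k}e^{-\pi w_0m\bar c}
\ge\dd{2.2\cdot10^{-4}}{4.7\cdot10^{-7}} .
$$
So the second term contributes at most $0.04c\,(G_s*T)(v_*)$. Altogether,
$$
\frac{(G_s*U)(v_*)}{c\,(G_s*T)(v_*)}\le
\begin{cases}
-0.587+0.259+0.27+0.04<0,&d=8,\\
-1.48+0.553+0.8+0.04<0,&d=24.
\end{cases}
$$
This proves Lemma~\ref{lemma:sign}, and with it Proposition~\ref{prop} and
Theorem~\ref{theorem:main}.
\bbox

\begin{thebibliography}{99}

\bibitem{ClEv} P.~J. Clark and F.~C. Evans, Distance to nearest neighbor as a
measure of spatial relationships in populations, {\em Ecology} 35 (1954),
445--453.

\bibitem{CE} H. Cohn and N. Elkies, New upper bounds on sphere packings I,
{\em Ann. of Math.} 157 (2003), 689--714.

\bibitem{CKMRV} H. Cohn, A. Kumar, S.~D. Miller, D. Radchenko and M. Viazovska,
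The sphere packing problem in dimension 24, {\em Ann. of Math.} 185 (2017),
1017--1033.

\bibitem{UO} H. Cohn, A. Kumar, S.~D. Miller, D. Radchenko and M. Viazovska,
Universal optimality of the $E_8$ and Leech lattices and interpolation
formulas, {\em Ann. of Math.} 196 (2022), 983--1082.

\bibitem{FT} L. Fejes T\'oth, Minkowskian distribution of discs,
{\em Proc. Amer. Math. Soc.} 16 (1965), 999--1004.

\bibitem{HSV} D.~P. Hardin, E.~B. Saff and O. Vlasiuk, Asymptotics of
$k$-nearest neighbor Riesz energies, arXiv:2201.00474.

\bibitem{LOV} D. de Laat, F.~M. de Oliveira Filho and F. Vallentin, Upper
bounds for packings of spheres of several radii, {\em Forum Math. Sigma} 2
(2014), e23.

\bibitem{PW} R. Pinchasi and G. Wolansky, A generalization of Thue's theorem to
packings of non-equal discs, and an application to a discrete approximation of
entropy, arXiv preprint, 2014.

\bibitem{V} M. Viazovska, The sphere packing problem in dimension 8,
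{\em Ann. of Math.} 185 (2017), 991--1015.

\end{thebibliography}

\end{document}
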